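\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}

\title{On the Complexity of Preparing and Measuring Gibbs States\\ on a Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum algorithm that can evolve $n$ qubits under an unknown Hamiltonian $H$ and pays for the total evolution time. Its task is to prepare the Gibbs state of $H$ at inverse temperature $\beta$, or to estimate the expectation of an observable in that state.

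We determine the cost of both tasks, up to polylogarithmic factors, in terms of $\beta$ and of the mixing time $\tmix$ of the quantum Gibbs sampler of Chen, Kastoryano and Gily\'en with single-qubit jumps.

The main theorem states that every algorithm needs evolution time $\tilde\Omega(\beta\,\tmix/\epsilon)$ to estimate a thermal expectation within $\epsilon$. This is the cost of running the sampler inside amplitude estimation. In particular, the mixing time cannot be replaced by its square root, and it cannot be paid only once as a burn-in.

The same construction shows that preparing one copy of the Gibbs state costs $\tilde\Omega(\beta\,\tmix)$, so the sampler itself is optimal. Both bounds extend to block-encoding queries.
\end{abstract}

\section{Introduction}

Predicting the properties of matter in thermal equilibrium is one of the main intended uses of a quantum computer. The equilibrium state of a system with Hamiltonian $H$ at inverse temperature $\beta$ is the Gibbs state $\rho_\beta=e^{-\beta H}/\Tr e^{-\beta H}$. Magnetizations and correlations are expectations in this state.

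\smallskip

For a general Hamiltonian these quantities are intractable. One therefore concentrates on systems that thermalize, and imitates the way in which they do so. This is the idea of quantum Metropolis sampling \cite{Temme} and of the more recent quantum Gibbs samplers \cite{CKBG,CKG}, which simulate a dissipative process converging to $\rho_\beta$. These algorithms use $H$ only through the evolution $e^{-isH}$, and their cost is measured by the total evolution time. Each step of the process resolves energies to within $1/\beta$, which takes time about $\beta$. The number of steps is the mixing time $\tmix$.

\smallskip

We ask whether any algorithm can do better, for two problems:
\begin{itemize}
\item \emph{state preparation}: output a state close to $\rho_\beta$;
\item \emph{thermal expectation}: given an observable $O$ of norm at most one, estimate $\Tr(O\rho_\beta)$ within $\epsilon$.
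\end{itemize}
The second problem is usually the reason for solving the first.

\smallskip

The sampler of Chen, Kastoryano and Gily\'en \cite{CKG} prepares the state at cost $\tilde O(\beta\tmix)$. With amplitude estimation \cite{BHMT}, it gives a thermal expectation at cost $\tilde O(\beta\tmix/\epsilon)$. There have been good reasons to hope for more. Quantum walks and their relatives replace an inverse spectral gap by its square root, if they are given a suitable initial state or a gapped annealing path \cite{Szegedy,WA,CKBG,LJL}. One might also hope to reach equilibrium once and then reuse it. On the other side, a cost of $\Omega(\beta)$ is known to be necessary \cite{CKBG}, and the usual reductions from search and counting \cite{BBBV,NW} account only for the square root of the mixing time. We know of no earlier lower bound matching either product.

\smallskip

We prove that (i) a thermal expectation costs $\tilde\Omega(\beta\tmix/\epsilon)$, and that (ii) a single Gibbs state costs $\tilde\Omega(\beta\tmix)$. The bounds hold for mixing times from nearly linear to exponential in the number of qubits, and for precisions from constant to exponentially small. Thus the extra hypotheses behind the quadratic speedups cannot simply be dropped.

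\smallskip

Our lower bounds allow unlimited memory and unlimited gates between the uses of $H$. The hard Hamiltonians are diagonal, but they are not local. This is to be expected of a bound on evolution time, since the polynomially many coefficients of a local Hamiltonian can be learned at a cost that does not depend on $\tmix$.

\section{Preliminaries}

Let $H=\sum_E E\,\Pi_E$ be a Hamiltonian on $n$ qubits. An \emph{algorithm} is a circuit made of arbitrary unitaries independent of $H$ and of controlled gates $e^{-isH}$, with $s$ of either sign. Its \emph{cost} is the sum of $|s|$ over the latter gates. If $\|H\|\le1$, one may instead count controlled calls to the block encoding $U_H=Z\otimes H+X\otimes\sqrt{I-H^2}$.

\smallskip

We use the sampler of \cite{CKG} with its Metropolis weight. The jumps $A$ are the $3n$ single-qubit Pauli operators, each divided by $\sqrt{3n}$, so that $\sum_A A^\dagger A=I$. Let $\hat f$ be the square root of the normal density with mean $0$ and variance $\beta^{-2}$, and put
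\[
\hat A(\omega)=\sum_{E,E'}\hat f(\omega-E'+E)\,\Pi_{E'}A\,\Pi_E,\qquad
\Gamma(\omega)=\min\{1,e^{-\beta\omega-1/2}\}.
\]
The generator of the sampler is
\[
\cL[\rho]=-i[B,\rho]-\tfrac12(R\rho+\rho R)+\sum_A\int\Gamma(\omega)\,\hat A(\omega)\rho\hat A(\omega)^\dagger\,d\omega ,
\]
where $R=\sum_A\int\Gamma(\omega)\hat A(\omega)^\dagger\hat A(\omega)\,d\omega$ and $B=\frac i2\sum_{E,E'}\tanh\frac{\beta(E'-E)}4\,\Pi_{E'}R\,\Pi_E$. It fixes $\rho_\beta$. The mixing time $\tmix(H)$ is the least $T$ for which $e^{T\cL}[\rho]$ is within trace distance $1/4$ of $\rho_\beta$ for every state $\rho$.

The notation $\tilde O$, $\tilde\Omega$ hides powers of the logarithms of the parameters. For a positive integer $k$ we write $[k]=\{1,\dots,k\}$.

\smallskip

\textbf{Our Contribution.} We give lower bounds for preparing the Gibbs state (Problem~\ref{pr:state}) and for estimating an expectation (Problem~\ref{pr:mean}). They match the known upper bounds, as Table~\ref{tab} shows.

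\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
&Upper Bound&Lower Bound\\
\hline
Gibbs State&$\tilde O(\beta\,\tmix)$&$\tilde\Omega(\beta\,\tmix)$\\
&{\footnotesize(\cite{CKG})}&{\footnotesize(Theorem~\ref{thm:state})}\\
\hline
Thermal Expectation&$\tilde O(\beta\,\tmix/\epsilon)$&$\tilde\Omega(\beta\,\tmix/\epsilon)$\\
&{\footnotesize(\cite{CKG,BHMT}; see Theorem~\ref{thm:upper})}&{\footnotesize(Theorem~\ref{thm:mean})}\\
\hline
\end{tabular}
\caption{\label{tab}Total evolution time, when a bound on the mixing time is promised at the target inverse temperature $\beta$.}
\end{table}

\noindent\textbf{Cost of preparing the Gibbs state.} The accelerated algorithms of \cite{CKBG,LJL} act on a purification of $\rho_\beta$. They need an initial state that overlaps it, or a sampler that is gapped along a whole annealing path. The same issue arises for classical Markov chains \cite{WA}, where the possibility of a general speedup was raised by Richter \cite{Richter}. Theorem~\ref{thm:state} shows that fast mixing at the target temperature alone gives no such speedup, and that the factors $\beta$ and $\tmix$ must both be paid.

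\vspace{2mm}
\noindent\textbf{Cost of estimating a thermal expectation.} Montanaro \cite{Montanaro} uses amplitude estimation to obtain the rate $1/\epsilon$ for Monte Carlo methods. Jiang, Leng and Lin \cite{JLL} take many measurements along one trajectory after a single burn-in. Chen and Gily\'en \cite{CG} bound the number of copies of $\rho_\beta$ needed to estimate many observables. An estimation algorithm is not obliged to prepare any copy of $\rho_\beta$, so a lower bound for state preparation says nothing about it. Theorem~\ref{thm:mean} shows that in the worst case it must still pay the price of about $1/\epsilon$ copies.

\subsection{Statement of Problems and Results}

\begin{prob}\label{pr:state}
Input: numbers $\beta,t$, and access to an $n$-qubit Hamiltonian $H$ with $\tmix(H)\le t$. Output: a state within trace distance $1/10$ of $\rho_\beta$.
\end{prob}

\begin{theorem}\label{thm:state}
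There is an absolute constant $c$ with the following property. Let $\beta>0$, $t\ge8$, $\ell=\log_2t$, and $c\ell\le n\le t/\ell^c$. Every algorithm for Problem~\ref{pr:state} has cost at least $\beta t/\ell^c$, even if $H$ is promised to be diagonal with $\|H\|\le\ell^c/\beta$. If $\beta\ge\ell^c$, the same bound holds for the number of calls to $U_H$.
\end{theorem}

We turn next to estimation.

\begin{prob}\label{pr:mean}
Input: as in Problem~\ref{pr:state}, together with $\epsilon>0$ and a known observable $O$ with $\|O\|\le1$. Output: a number that is within $\epsilon$ of $\Tr(O\rho_\beta)$ with probability at least $2/3$.
\end{prob}

The following upper bound combines known results. We recall the argument in Appendix~\ref{app:upper}.

\begin{theorem}[\cite{CKG,BHMT}]\label{thm:upper}
For $t\ge 1$, Problem~\ref{pr:state} can be solved at cost $\tilde O(\beta t)$, and Problem~\ref{pr:mean} at cost $\tilde O(\beta t/\epsilon)$.
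\end{theorem}

Our main result is the matching lower bound.

\begin{theorem}\label{thm:mean}
There is an absolute constant $c$ with the following property. Let $\beta>0$, $t\ge1$, $0<\epsilon\le1/8$, $\ell=\log_2(t/\epsilon)$, and $c\ell\le n\le t/\ell^c$. Every algorithm for Problem~\ref{pr:mean} has cost at least
\[
\frac{\beta\,t}{\epsilon\,\ell^c},
\]
even if $O$ is a fixed product of Pauli $Z$ operators and $H$ is promised to be diagonal with $\|H\|\le\ell^c/\beta$. If $\beta\ge\ell^c$, the same bound holds for the number of calls to $U_H$.
\end{theorem}

When $t$ and $1/\epsilon$ are polynomial in $n$, the loss $\ell^c$ is polylogarithmic in $n$.

\section{Proofs of the Main Theorems}

The ground space of our Hamiltonian encodes a random graph whose vertices have unguessable names, as in the welded tree problem \cite{Childs}. The observable measures the fraction of vertices that are colored. The colors are decided by slightly biased coins, and they lie behind passages that a random walk meets about once in $t$ steps. Chierichetti and Haddadan \cite{CH} use such passages and coins in a classical lower bound for averaging a function on a graph. A quantum algorithm would find one recognizable passage in about $\sqrt t$ queries. We therefore put logarithmically many in a row, and hide whether a passage has been crossed.

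\smallskip

The proof has four parts. Lemma~\ref{lem:mixing} turns a graph into a Hamiltonian with a comparable mixing time. Lemma~\ref{lem:gap} bounds the spectral gap of our random graph. Lemma~\ref{lem:tree} shows that a quantum algorithm sees this graph as a tree, of which it can only explore connected pieces. Lemma~\ref{lem:degree} shows that, on the tree, the acceptance probability is nearly a polynomial in the bias of the coins, and that each unit of its degree costs about $t$ queries. This gives $t/\epsilon$ queries in all. Finally, each query costs time about $\beta$, because $\|H\|$ is about $1/\beta$.

\begin{defin}
A \emph{named graph} $G$ consists of a set $V\subseteq\{0,1\}^w$ containing $0^w$ and of involutions $\sigma_1,\dots,\sigma_D$ of $V$, where $D$ is a power of two. Its \emph{oracle} maps $\ket{x,a,y}$ to $\ket{x,a,y\oplus(1,\sigma_ax)}$ if $x\in V$, and fixes it otherwise. Its \emph{gap} is one minus the second largest eigenvalue of $\frac1D\sum_a\sigma_a$. The first bit of a vertex is its \emph{color}, and $\kappa(G)$ is the fraction of vertices of color $1$. We call $G$ \emph{balanced} if each of the $w$ coordinates takes each value on at least $1/8$ of the vertices.
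\end{defin}

\begin{defin}\label{def:H}
\textbf{The Hamiltonian of a Graph.} Let $G$ be a named graph, and let $\sigma_a$ be the identity for $D<a\le2D$. A \emph{logical string} has $m=4w+\log_2D+2$ bits. It consists of a side $b\in\{0,1\}$, a label $a\in[2D]$, and two registers, numbered $0$ and $1$, of $w$ positions each. A position uses two bits: $10$ means $0$, $01$ means $1$, and $00$ means empty.

For $x\in V$ and $0\le j\le w$, let $[b,x,a,j]$ be the string with side $b$ and label $a$ in which register $b$ holds $x$, and the other register holds the first $j$ bits of $\sigma_ax$ followed by empty positions. Let $\Omega$ be the set of these strings and let $z_0=[0,0^w,1,0]$. With $\dist$ the Hamming distance, set
\[
\wt(z)=\begin{cases}1&z\in\Omega,\\ m^{-1-\dist(z,z_0)}&z\notin\Omega.\end{cases}
\]
Split $n\ge m$ qubits into $m$ blocks of size at least $\lfloor n/m\rfloor$. For $y\in\{0,1\}^n$, let $z(y)$ be the string of parities of the blocks, and define
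\[
H_G\ket y=-\beta^{-1}\ln\wt(z(y))\,\ket y.
\]
One logical bit equals $1$ in a string of $\Omega$ exactly when register $0$ begins with a $1$. Let $O$ be the product of the $Z$ operators on its block.
\end{defin}

\begin{lemma}\label{lem:mixing}
Let $G$ be balanced, with gap at least $\gamma\in(0,1]$. Suppose that $w$ is large enough, $D\le100w$, and $m\le n\le2^w$. Then
\[
\tmix(H_G)=O(w^{10}/\gamma+nw^3),\qquad
\Big|\Tr(O\rho_\beta)-1+\frac{2w+1}{w+1}\,\kappa(G)\Big|\le\frac1{|V|}.
\]
\end{lemma}

\begin{proof}
The strings outside $\Omega$ have total weight at most $m^{-1}(1+1/m)^m\le1$. Distinct quadruples give distinct strings, so $|\Omega|=4D(w+1)|V|$. In a uniform string of $\Omega$, the bit measured by $O$ is $1$ with probability $\kappa(G)(\frac12+\frac w{2(w+1)})$. This proves the second claim. We prove the first in three steps, using $m=\Theta(w)$.

\smallskip
\emph{Reduction to a classical chain.} Since $H_G$ is diagonal, every $\hat A(\omega)^\dagger\hat A(\omega)$ is diagonal, and so $B=0$. Let
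\[
g(u)=\E\min\{1,e^{-u-\xi-1/2}\},\qquad \xi\text{ standard normal}.
\]
Then $g(u)=e^{-u}g(-u)$, and $0.3\le g(u)\le1$ for $u\le0$. The $X$ and $Y$ jumps preserve diagonal states. On these they act as the reversible chain that flips each bit at rate $\frac2{3n}g(u)$, where $u$ is $\beta$ times the change in energy.

The jump $Z_i$ contributes $\frac{g(0)}{3n}(Z_i\rho Z_i-\rho)$. This commutes with every term of $\cL$, because conjugation by $Z_i$ fixes $H_G$ and changes each jump at most by a sign. In time $T$ the $Z$ terms bring any state within trace distance $ne^{-T/(5n)}$ of a diagonal one. It is therefore enough to show that the classical chain comes within $1/8$ of equilibrium in the stated time.

\smallskip
\emph{The logical chain.} The string $z(y)$ is itself a Markov chain, reversible with respect to $\wt$. All its rates are at most $1$, and a flip that does not decrease the weight has rate at least $1/(10m)$. For a function $f$ on logical strings, put
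\[
\cE=\sum_{\{z,z'\}}\min\{\wt(z),\wt(z')\}\,(f(z)-f(z'))^2,
\]
where the sum is over the edges of the hypercube. The unnormalized Dirichlet form of $f$ is at least $\cE/(10m)$.

For fixed $(b,x)$, the $N=2D(w+1)$ strings $[b,x,a,j]$ form a connected cluster: one flip changes $j$ by one, and the bits of $a$ are free when $j=0$. By Cauchy--Schwarz, the squared difference of two values of $f$ in a cluster is at most $N$ times the part of $\cE$ inside that cluster. Flipping the side joins $[0,x,a,w]$ to $[1,\sigma_ax,a,w]$. Put $f_0(b,x)=f([b,x,1,0])$, and let $\bar f$ be the mean of $f_0$. The walk $(b,x)\mapsto(1-b,\sigma_ax)$, with $a$ uniform in $[2D]$, has gap at least $\gamma/2$. Hence
\[
\sum_{b,x}(f_0(b,x)-\bar f)^2\le\frac2\gamma\cdot\frac1{2D}\sum_{x,a}(f_0(0,x)-f_0(1,\sigma_ax))^2\le\frac{6N}\gamma\,\cE,
\]
and so $\sum_{z\in\Omega}(f(z)-\bar f)^2\le2N^2\cE+12N^2\cE/\gamma$.

From $z\notin\Omega$, follow a fixed shortest path towards $z_0$ until it first enters $\Omega$, at $z^*$ say. Weights increase along this path. The strings $z$ whose path visits a given $z'\notin\Omega$ have total weight at most $(1+1/m)^m\wt(z')\le3\wt(z')$. Thus
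\[
\sum_{z\notin\Omega}\wt(z)(f(z)-f(z^*))^2\le3m\,\cE,\qquad
\sum_{z\notin\Omega}\wt(z)(f(z^*)-\bar f)^2\le\sum_{z\in\Omega}(f(z)-\bar f)^2.
\]
Since $N=O(w^2)$, these bounds give $\sum_z\wt(z)(f(z)-\bar f)^2=O(w^4/\gamma)\,\cE$. The logical chain therefore has relaxation time $t_{\rm rel}=O(w^5/\gamma)$. Its least stationary probability is at least $2^{-m}m^{-m-1}$, so it is within $1/100$ of equilibrium after time $O(w^7/\gamma)$.

\smallskip
\emph{Mixing inside the blocks.} Run the logical chain from equilibrium for a further time $T$. As $G$ is balanced, any given logical bit can be flipped without leaving $\Omega$ from at least a $\frac1{16(w+1)}$ fraction of $\Omega$. Its expected number of flips is thus at least a constant times $T/w^2$. This number of flips is the sum of a martingale of variance at most $T$ and of the integrated flip rate, whose variance is at most $2Tt_{\rm rel}$. Take $T$ to be a large constant times $w^{10}/\gamma+nw^3$. By Chebyshev's inequality and a union bound, all $m$ logical bits flip at least $nw$ times, with probability at least $99/100$.

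Given the logical trajectory, the flipped qubits are independent and uniform in their blocks. After $k\ge nw$ flips, the Fourier expansion shows that a block of size $n'$ has $\chi^2$-distance
\[
\frac12\sum_{j=1}^{n'-1}\binom{n'}j\Big(1-\frac{2j}{n'}\Big)^{2k}\le\sum_{j\ge1}(ne^{-4w})^j\le e^{-w}
\]
from the uniform distribution on its parity class. The Gibbs distribution is uniform given the parities, so the total distance from it is at most $2/100+me^{-w/2}\le1/8$.
\end{proof}

We now define the random graph. Fix an integer $K\ge1$, a power of two $M\ge4$, and an integer $\lambda\ge10\log_2(KM)$. We assume that $\lambda$ exceeds a large absolute constant, and $o(1)$ refers to $\lambda\to\infty$. Put $Q=2^\lambda$, and let $D$ be a power of two between $128\lambda$ and $256\lambda$.

\begin{defin}\label{def:hidden}
The \emph{hidden states} are the pairs $(i,j)\in\Sigma=\{0,\dots,M-1\}\times\{0,\dots,4\lambda-1\}$. We call $i$ the index and $j$ the level. A \emph{random move} is an involution of $\Sigma$ of one of three types.
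\begin{itemize}
\item With probability $1/(4K)$, it keeps the index and exchanges the levels $0\leftrightarrow1$, $2\leftrightarrow3$, and so on.
\item With probability $1/(4K)$, it keeps the index and exchanges the levels $1\leftrightarrow2$, $3\leftrightarrow4$, and so on, fixing the first and last levels.
\item Otherwise it is \emph{plain}: it picks a uniform index $i'$, maps each $(i,0)$ to $(i\oplus i',0)$, and fixes all other states.
\end{itemize}
For $\theta\in\{\frac12-\frac1M,\frac12+\frac1M\}$, the \emph{color} of $(i,j)$ is $1$ if $i<\theta M$ and $j\ge2\lambda$, and is $0$ otherwise.
\end{defin}

\begin{defin}\label{def:G}
\textbf{The Random Graph $G_\theta$.} Let $\F$ be the field with $Q$ elements. Fix pairwise non-parallel nonzero vectors $d_1,\dots,d_D\in\F^2$. A \emph{line} is a set $L_a(v)=v+\F d_a$, where $v\in\F^2$ is a \emph{point}. Make the following independent choices.
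\begin{itemize}
\item Each line $L$ gets a uniform \emph{shift} $s_L\in\F$.
\item Each line $L$ and unordered pair $\{v,v'\}\subseteq L$, with $v=v'$ allowed, get a random move $\varphi_{L,\{v,v'\}}$.
\item Each point $v$ gets a uniform injection $\tau_v:\Sigma\to\{0,1\}^\lambda$, its table of \emph{tags}. At the origin we condition on the tag of the state $(0,0)$ being $0^\lambda$.
\end{itemize}
The vertices are the pairs $(v,h)\in\F^2\times\Sigma$. The name of $(v,h)$ is $(\text{color of }h,\ v,\ \tau_v(h))$, which has $w=3\lambda+1$ bits. With $L=L_a(v)$ and $v'=v+s_Ld_a$, we set
\[
\sigma_a(v,h)=(v',\varphi_{L,\{v,v'\}}(h)).
\]
\end{defin}

Each $\sigma_a$ is an involution because $\F$ has characteristic two. Note that $\kappa(G_\theta)=\theta/2$.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, the graph $G_\theta$ is balanced and has gap at least $1/(256K\lambda^2)$.
\end{lemma}

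We use the matrix Chernoff bound in the following form.

\begin{theorem}[Tropp \cite{Tropp}]\label{thm:tropp}
Let $X_1,X_2,\dots$ be finitely many independent positive semidefinite $d\times d$ matrices with $\|X_j\|\le r$ and $\sum_j\E X_j=I$. Then $\sum_jX_j\succeq I/2$, except with probability at most $d\,e^{-1/(8r)}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The color is $1$ on a fraction $\theta/2\in[1/8,3/8]$ of the vertices, and each bit of the point is $1$ on half of them. For the bits of the tag, apply Hoeffding's inequality to the $Q^2$ independent tables. So $G_\theta$ is balanced with probability $1-o(1)$.

Let $P$ be the expected permutation matrix of a random move. For $f:\Sigma\to\mathbb R$ with mean $\bar f$ on level $0$,
\[
\langle f,(I-P)f\rangle=\frac1{4K}\sum_{i,\,j\ge1}(f(i,j)-f(i,j-1))^2+\Big(1-\frac1{2K}\Big)\sum_i(f(i,0)-\bar f)^2 .
\]
By Cauchy--Schwarz, $\sum_{i,j}(f(i,j)-\bar f)^2$ is at most $32\lambda^2$ times the first sum plus $8\lambda$ times the second. So $P$ has gap at least $\gamma_0=1/(128K\lambda^2)$, and $\gamma_0\ge1/Q$.

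Let $\Lambda=\sum_a(I-\sigma_a)$, and let $P_a$ average a function on $\F^2$ along the lines of direction $d_a$. Then $\E\Lambda=DI-\sum_aP_a\otimes P$. On functions of mean zero, the $P_a$ are mutually orthogonal projections. Take $f:\F^2\times\Sigma\to\mathbb R$ of mean zero and write $f=f_0+f_1$, where $f_0$ is its average over the point. Then
\[
\langle f,\E\Lambda f\rangle\ge D\gamma_0\|f_0\|^2+(D-1)\|f_1\|^2\ge D\gamma_0\|f\|^2 .
\]
Now $\Lambda$ is a sum of independent positive semidefinite matrices $\Lambda_L$, one for each line, where $\Lambda_L$ is the block of the corresponding $I-\sigma_a$ on $L\times\Sigma$. They satisfy
\[
\langle f,\Lambda_Lf\rangle\le2\,\|f|_{L\times\Sigma}\|^2\le\frac4Q\|f_0\|^2+4\|f_1\|^2\le\frac4{D-1}\langle f,\E\Lambda f\rangle .
\]
Apply Theorem~\ref{thm:tropp} to the matrices $(\E\Lambda)^{-1/2}\Lambda_L(\E\Lambda)^{-1/2}$ on the functions of mean zero. It gives $\Lambda\succeq\E\Lambda/2$, except with probability $Q^3e^{-(D-1)/32}=o(1)$. The gap is then at least $\gamma_0/2$.
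\end{proof}

To describe what an algorithm sees of $G_\theta$, we need two notions on trees.

\begin{defin}
Let $\cT$ be a finite rooted tree. A function $F:\{0,1\}^{\cT}\to[0,1]$ is \emph{$k$-rooted} if it is a sum of real functions, each depending only on the coordinates in a subtree that contains the root and has at most $k$ vertices.

The random coloring $\chi_\theta$ of $\cT$ is defined as follows. Put an independent random move on each edge. Give the root the hidden state $(0,0)$, and give each other vertex the image of its parent's state under the move between them. Then $\chi_\theta(u)$ is the color of the state $h(u)$ of $u$.
\end{defin}

The next proof uses Zhandry's method of recording queries \cite{Zhandry}. Recording arguments have been applied to reversible chains built from a random function in \cite{Chia}, and to paths in welded trees in \cite{Welded}.

\begin{lemma}\label{lem:tree}
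For every quantum algorithm making $q\ge1$ queries to a graph oracle, there are a finite rooted tree $\cT$ and a $(4q+1)$-rooted function $F$ such that, for both values of $\theta$,
\[
\big|\Pr[\text{the algorithm accepts }G_\theta]-\E F(\chi_\theta)\big|=O\Big(q\sqrt{(Dq+|\Sigma|)/Q}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the algorithm is unitary until its last measurement. We may also assume that $Dq\le Q/4$, since otherwise the bound is trivial.

\smallskip
\emph{Step 1: recording the shifts.} Give each shift, move and table of tags its own register, or \emph{cell}, in the state $\sum_x\sqrt{\Pr[x]}\ket x$. Let the oracle use the cells as controls. This does not change the acceptance probability. A move cell or tag cell in its initial state is \emph{blank}.

Add a basis state $\ket\bot$ to the shift cell of each line $L$. Let $C_L$ be the reflection that exchanges $\ket\bot$ with the uniform superposition over $\F$ and fixes all vectors orthogonal to both. Change basis by $\bigotimes_LC_L$. All shift cells now start at $\bot$. Their joint basis states are partial functions $\cD$ from lines to $\F$, called \emph{databases}. A line is \emph{recorded} if its value is not $\bot$.

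A query contains a point $v$ and a label $a$, and so specifies a line $L=L_a(v)$. In the new basis it acts as $CWC$. Here $C$ applies $C_L$, and $W$ answers the query using $\cD(L)$ as the shift, doing nothing if $\cD(L)=\bot$. A query touches one shift cell. Thus during any query fewer than $q$ lines other than $L$ are recorded, and this will remain true after each modification below.

\smallskip
\emph{Step 2: keeping the explored part a tree.} A database defines a graph on the points: for each recorded line $L$ of direction $d_a$, join every $v\in L$ to $v+\cD(L)d_a$. Let $T(\cD)$ be the component of the origin. Call $\cD$ \emph{clean} if $T(\cD)$ is a tree without loops, each recorded line contains zero or two of its points, and each other line contains at most one. Then $T(\cD)$ has at most one edge per recorded line. The empty database is clean.

Fix the queried line $L$, of direction $d_a$, and the values of all other lines. Write $\cD_s$ for the database in which $L$ has value $s\in\F\cup\{\bot\}$. If some $\cD_s$ is clean, then so is $\cD_\bot$.

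Suppose that $\cD_\bot$ is clean and that $L$ meets $T(\cD_\bot)$, necessarily in a single point $v_0$. Call $s\in\F$ \emph{fresh} if $s\ne0$ and no line through $v_0+sd_a$ other than $L$ is recorded or meets $T(\cD_\bot)$. For fresh $s$, the database $\cD_s$ is clean, and its tree is $T(\cD_\bot)$ with the leaf $v_0+sd_a$ added. Two non-parallel lines meet in one point, so at most $(D+1)q\le Q/2$ values are not fresh. If $\cD_\bot$ is not clean, or $L$ misses $T(\cD_\bot)$, call all values fresh. In the latter case $T(\cD_s)=T(\cD_\bot)$ for every $s$.

Define $C'$ like $C$, but with the uniform superposition over the fresh values. Then $\|C-C'\|=O(\sqrt{Dq/Q})$, and we replace every $C$ by $C'$. The unitary $C'$ fixes the values that are not fresh. Consequently,
\begin{equation}\label{eq:leaf}
\text{$C'$ preserves cleanliness, and adds at most one new vertex to the tree.}
\end{equation}

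\smallskip
\emph{Step 3: unfolding.} Let $\cT$ be the tree whose vertices are the sequences of at most $q+1$ distinct points that start at the origin and in which consecutive points lie on a common line. For clean $\cD$, mapping each point to its path from the origin identifies $T(\cD)$ with a subtree of $\cT$, its \emph{lift}.

Consider a second, \emph{unfolded} experiment. It has the same algorithm, database and operator $C'$. Its tag cells belong to the vertices of $\cT$, and its move cells to the edges of $\cT$. The table at the root is conditioned like that of the origin. We replace $W$ by the following unitary $W'$. If $\cD$ is clean, $v\in T(\cD)$ and $L$ is recorded, then the queried edge is in $T(\cD)$, and $W'$ answers as $W$ does, using the cells of its lift. Otherwise $W'$ does nothing.

Let $\cS$ be the span of the unfolded states in which $\cD$ is clean and all tag and move cells outside the lift of $T(\cD)$ are blank. Let $J$ be the isometry from $\cS$ to the first experiment that transfers the cells of the lift to the corresponding cells of $T(\cD)$, and makes all others blank. It matches the two initial states and commutes with the algorithm's own gates. We compare the remaining operators on $\cS$.

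The operator $W'$ preserves $\cS$. Fix the query and the database. If $v\in T(\cD)$ or $L$ is unrecorded, then $WJ=JW'$. Otherwise $W'$ is the identity, and $W$ acts only where the queried tag lies in $\tau_v(\Sigma)$. The cell of $\tau_v$ is blank, so this part has relative norm $\sqrt{|\Sigma|/Q}$. Hence
\[
\|WJ-JW'\|\le2\sqrt{|\Sigma|/Q}\quad\text{on }\cS .
\]

For $C'$, fix the query and a clean $\cD_\bot$. If $L$ misses $T(\cD_\bot)$, then $C'$ preserves this block of $\cS$ and commutes with $J$. Suppose that $L$ meets $T(\cD_\bot)$. Each fresh $s$ brings two more cells into the tree, those of the new leaf and the new edge. Let $\cS_1$ be the span of the states of the block in which $s$ is fresh and these two cells are orthogonal to blank${}\otimes{}$blank.

The orthogonal complement of $\cS_1$ in the block is spanned by states of three kinds: $s=\bot$; $s$ fresh with both new cells blank; and $s\in\F$ not fresh. On it, $C'$ mixes the first two kinds and fixes the third. So it preserves the complement and commutes with $J$ there.

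A vector of $\cS_1$ has the form $\psi=\sum_{s\text{ fresh}}\ket s\psi_s$. The $\psi_s$ are mutually orthogonal, because the two cells belonging to $s$ are blank in $\psi_{s'}$ for $s'\ne s$. If $Q'\ge Q/2$ values are fresh, then
\[
\|(C'-I)\psi\|=\sqrt{2/Q'}\,\Big\|\sum_s\psi_s\Big\|\le\frac2{\sqrt Q}\|\psi\|.
\]
The same computation applies to $J\psi$. Let $C''$ be the unitary on $\cS$ that is the identity on each $\cS_1$ and equals $C'$ elsewhere. On $\cS$, both $\|C'-C''\|$ and $\|C'J-JC''\|$ are at most $2/\sqrt Q$.

The run with queries $C''W'C''$ stays in $\cS$. Comparing each experiment with this run, one operator at a time, shows that their acceptance probabilities differ by $O(q\sqrt{|\Sigma|/Q})$.

\smallskip
\emph{Step 4: discarding unused tags.} In the unfolded experiment the tag and move cells serve only as controls, so we may sample them in advance. The moves define states $h(u)$ and the coloring $\chi_\theta$. Call $\tau_u(h(u))$ the \emph{true} tag of $u$. The true tags are independent of the moves and of each other, and they are uniform except at the root.

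Let $W''$ act like $W'$ on queries that present a true tag, and trivially on the others. Moves are involutions, so the answer to a true tag is the true tag of the neighbor, whether it is a child or the parent. The run with $W''$ therefore depends only on $\chi_\theta$ and the true tags. Given the moves and the true tags, any fixed string is one of the other tags of $u$ with probability at most $|\Sigma|/Q$. So the part of the state on which $W'$ and $W''$ differ has expected squared norm at most $|\Sigma|/Q$ at each query of that run. By the hybrid argument \cite{BBBV}, replacing $W'$ by $W''$ changes the acceptance probability by $O(q\sqrt{|\Sigma|/Q})$.

\smallskip
\emph{Step 5: the function $F$.} The run with $W''$ makes sense for every coloring $\chi$ of $\cT$: a query is answered if it shows the color and the true tag of its vertex, and the answer shows those of the neighbor. Let $F(\chi)\in[0,1]$ be its acceptance probability, averaged over the true tags. This function does not depend on $\theta$.

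Expand the final state as a sum over the sequences of databases that appear after the $2q$ applications of $C'$. A term depends on $\chi$ only within the union of the lifted trees in its sequence. By \eqref{eq:leaf}, this union is a subtree containing the root, with at most $2q$ other vertices. The acceptance probability is a sum of inner products of two such terms, so $F$ is $(4q+1)$-rooted.
\end{proof}

It remains to bound how fast $\E F(\chi_\theta)$ can vary with $\theta$. The difficulty is that the algorithm has far more than $K$ queries, so we cannot assume that it never finds a branch on which the level changes quickly. We will instead modify the distribution so that such branches cancel exactly. We need the following form of a bound of Kulkarni and Tal \cite{KT} on fractional block sensitivity; a proof is in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $f:\{0,1\}^N\to[-1,1]$ have degree at most $d$. If $X$ is a random string with $\Pr[X_i=1]\le\delta$ for every $i$, then $|\E f(X)-f(0)|\le\pi^2d^2\delta$.
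\end{lemma}

We also use the inequalities of Markov and Bernstein. For a polynomial $p$ of degree at most $d$ that maps $[0,1]$ into $[0,1]$, they give $|p'|\le d^2$ on $[0,1]$ and $|p'|\le2d$ on $[1/4,3/4]$.

\begin{lemma}\label{lem:degree}
If $F$ is $k$-rooted, then
\[
\big|\E F(\chi_{1/2+1/M})-\E F(\chi_{1/2-1/M})\big|\le\frac{4k}{KM}+80\,k^2K^2\,2^{-\lambda}.
\]
\end{lemma}

\begin{proof}
The index becomes uniform and independent of the past whenever a plain edge is crossed at level $0$. So $\chi_\theta$ can be generated as follows, for any real $\theta\in[0,1]$. Give each edge a type and an independent \emph{coin}, which is $1$ with probability $\theta$. The types determine the levels. The \emph{current coin} at a vertex is that of the last plain edge crossed at level $0$ on the way from the root, or $1$ if there is none. The color is $1$ when the current coin is $1$ and the level is at least $2\lambda$.

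\smallskip
\emph{Splitting into excursions.} A \emph{record} at $u\in\cT$ assigns one of the symbols $0,1,\mathsf{stop}$ to each proper descendant of $u$. For a bit $b$, define a distribution $\mu_u^b$ on records by running the level process below $u$ from level $\lambda$, with new independent types. Write $\mathsf{stop}$ where the level is $0$, write $b$ where it is at least $2\lambda$, and write $0$ elsewhere.

Given types, coins, and one record for each pair $(u,b)$, assemble a coloring from the root down. Follow the types and coins, assigning color $0$, until the level first equals $\lambda$, say at $u$ with current coin $b$. Below $u$, copy colors from the record of $(u,b)$ until the branch meets a $\mathsf{stop}$. Give that vertex color $0$, level $0$ and current coin $b$, and return to following the types and coins.

If the records are independent with laws $\mu^b_u$, the Markov property shows that the result is distributed as $\chi_\theta$. For arbitrary records the procedure still produces some coloring, on which $F$ lies in $[0,1]$.

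\smallskip
\emph{Making short excursions independent of the coin.} A \emph{test} at $u$ is a sum of real functions of the record, each depending on at most $K$ symbols, all within distance $K$ of $u$. Such a symbol is nonzero only if at least $\lambda$ of the at most $K$ edges leading to it are not plain. This has probability at most $\binom K\lambda(2K)^{-\lambda}\le2^{-\lambda}$. Encode $0,1,\mathsf{stop}$ by $00,01,10$, and read $11$ as $\mathsf{stop}$. A test $f$ then has degree at most $2K$. Comparing both expectations with $f(0)$ by Lemma~\ref{lem:sparse}, we get
\[
|\E_{\mu_u^1}f-\E_{\mu_u^0}f|\le2\eta\,\|f\|_\infty,\qquad\eta=40K^22^{-\lambda}.
\]

We now apply the duality between approximation and bounded indistinguishability (compare \cite{BIVW}). By the Hahn--Banach theorem, some signed measure on records, of $\ell_1$-norm at most $2\eta$, agrees with $\mu^1_u-\mu^0_u$ on all tests. Its total mass is zero, since constants are tests. So it equals $\eta(\nu^0_u-\nu^1_u)$ for two probability distributions $\nu_u^0,\nu_u^1$. Put
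\[
\mu_{u,y}^b=(1-y)\mu_u^b+y\nu_u^b,\qquad y^*=\frac\eta{1+\eta}.
\]
Then $\mu^0_{u,y^*}$ and $\mu^1_{u,y^*}$ agree exactly on all tests. None of these distributions depends on $\theta$.

\smallskip
\emph{Counting degrees.} Let $p(\theta,y)$ be the expectation of $F$ on the assembled coloring when the records are independent with laws $\mu^b_{u,y}$. It maps $[0,1]^2$ into $[0,1]$, and $p(\theta,0)=\E F(\chi_\theta)$.

Consider one summand of $F$, depending on a subtree $S$ that contains the root and has at most $k$ vertices. Fix the types and the coins. The \emph{transcript} of the assembly on $S$ lists the vertices $u_1,\dots,u_j$ at which a record is opened, the sets $S_1,\dots,S_j\subseteq S$ read from these records, and the symbols read. The $u_i$ are distinct, the $S_i$ are disjoint, and each $S_i\cup\{u_i\}$ is connected.

Which transcripts are consistent with the procedure depends only on the types. The types and the transcript determine the colors on $S$. They also determine which edge, if any, supplies the current coin $b_i$ at $u_i$. The probability of a consistent transcript is
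\[
\prod_{i=1}^j\mu_{u_i,y}^{b_i}\big(\text{the record shows the listed symbols on }S_i\big).
\]
Each factor is affine in $y$, so $p$ has degree at most $k$ in $y$. At $y=y^*$, a factor with $|S_i|\le K$ is the expectation of a test, and does not depend on $b_i$. At most $k/K$ factors remain, so the product depends on at most $k/K$ coins. Averaging over the coins and types, we find that $p(\cdot,y^*)$ is a polynomial of degree at most $k/K$.

By Bernstein's inequality, $p(\cdot,y^*)$ changes by at most $(2k/K)(2/M)$ between the two values of $\theta$. By Markov's inequality, $|p(\theta,0)-p(\theta,y^*)|\le k^2\eta$ at each of them.
\end{proof}

\begin{lemma}\label{lem:final}
A quantum algorithm whose acceptance probabilities on $G_{1/2+1/M}$ and $G_{1/2-1/M}$ differ by at least $1/4$ makes at least $KM/100$ queries.
\end{lemma}

\begin{proof}
It must make some query. Suppose that it makes $1\le q<KM/100$. Since $KM\le Q^{1/10}$, $D=O(\lambda)$ and $|\Sigma|=4\lambda M$, Lemmas~\ref{lem:tree} and~\ref{lem:degree} bound the difference by $4(4q+1)/(KM)+o(1)\le1/5+o(1)$. This is a contradiction.
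\end{proof}

The last ingredient converts evolution time into queries. A \emph{fractional query} of size $\alpha\in(0,1]$ to a binary string $x$ is the gate $\ket{j,b}\mapsto e^{-i\pi\alpha bx_j}\ket{j,b}$.

\begin{theorem}[Berry, Childs, Cleve, Kothari and Somma \cite{BCCKS}]\label{thm:frac}
A circuit whose fractional queries have total size $T$ can be simulated, with error at most $1/100$ in the final state, using $O((1+T)\log(2+T))$ ordinary queries.
\end{theorem}

We can now prove the two lower bounds.

\begin{itemize}
\item \emph{Proof of Theorem~\ref{thm:mean}.}
Let $\lambda=\lceil10\ell\rceil$, let $M\ge4$ be the largest power of two not exceeding $1/(2\epsilon)$, and let $K=\lfloor t/(c_1\lambda^{12})\rfloor$ for a large constant $c_1$. If $c$ is large enough, then $\lambda$ is large, $m\le n\le K$, and all the assumptions on the parameters made above hold.

Let $H=H_{G_\theta}$, and let $O$ be as in Definition~\ref{def:H}. By Lemmas~\ref{lem:mixing} and~\ref{lem:gap}, with probability at least $99/100$ we have $\tmix(H)=O(K\lambda^{12})\le t$, and $\Tr(O\rho_\beta)$ is within $1/|V|$ of $1-\frac{2w+1}{w+1}\cdot\frac\theta2$. The two intervals obtained from the two values of $\theta$ are at distance at least $1.8/M>2\epsilon$. Comparing the output of an algorithm for Problem~\ref{pr:mean} with a fixed threshold therefore gives acceptance probabilities that differ by at least $2\cdot\frac{99}{100}\cdot\frac23-1=0.32$.

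Write $H=H_0\Pi$, where $\Pi$ projects on the strings $y$ with $z(y)\notin\Omega$, and $H_0$ is the known diagonal operator with entries $\beta^{-1}(1+\dist(z(y),z_0))\ln m$. Thus $\|H\|\le\|H_0\|=O(\lambda^2/\beta)$. A diagonal entry of $\Pi$ can be queried with two calls to the graph oracle, one to obtain the relevant neighbor and one to erase it.

A controlled gate $e^{-isH}$ has the form $e^{-i\Pi A}$, where $A$ is a known Hermitian operator that commutes with every $|y\rangle\langle y|$ and has norm $O(|s|\lambda^2/\beta)$. Write $A=\sum_j\alpha_jA_j$, where the $A_j$ are spectral projectors of $A$ onto half-lines and $\sum_j|\alpha_j|\le2\|A\|$. Each $e^{-i\alpha_j\Pi A_j}$ is implemented by fractional queries of total size $|\alpha_j|/\pi$ to the diagonal of $\Pi$, or, if $\alpha_j<0$, to the diagonal of $I-\Pi$ together with a known phase.

An algorithm of cost $T$ thus uses fractional queries of total size $T'=O(T\lambda^2/\beta)$. After the simulation of Theorem~\ref{thm:frac}, the acceptance probabilities still differ by at least $0.28$. Lemma~\ref{lem:final} gives $(1+T')\log(2+T')=\Omega(KM)$. As $c\ell\le KM\le2^\lambda$ and $c$ is large, it follows that $T'=\Omega(KM/\lambda)$. Hence
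\[
T=\Omega\Big(\frac{\beta KM}{\lambda^3}\Big)=\Omega\Big(\frac{\beta\,t}{\epsilon\,\lambda^{15}}\Big).
\]

If $\beta\ge\ell^c$, then $\|H_0\|\le1$ and $U_H=(X\otimes I)\,e^{-iY\otimes\Pi\arcsin H_0}$. Up to a known gate, this is again of the form $e^{-i\Pi A}$ with $\|A\|=O(\lambda^2/\beta)$. The same argument then bounds the number of calls to $U_H$.\hfill$\Box$

\item \emph{Proof of Theorem~\ref{thm:state}.}
Use the Hamiltonians of the previous proof with $\epsilon=1/8$, so that $M=4$. The two intervals containing $\Tr(O\rho_\beta)$ are at distance at least $0.45$. An error of $1/10$ in trace distance changes the expectation of $O$ by at most $0.2$. So a constant number of runs of an algorithm for Problem~\ref{pr:state}, each followed by a measurement of $O$, identifies the interval with probability at least $2/3$. The previous proof shows that these runs cost $\Omega(\beta t/\lambda^{15})$ in total, in either model, and $\lambda=O(\log t)$.\hfill$\Box$
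\end{itemize}

\section{Conclusion}

Given black-box access to a Hamiltonian and a bound on its mixing time at the target temperature, preparing the Gibbs state costs $\tilde\Theta(\beta\tmix)$, and estimating a thermal expectation costs $\tilde\Theta(\beta\tmix/\epsilon)$. An algorithm that is faster by more than logarithmic factors must use something further, such as a purified warm start, a gapped annealing path, or an explicit description of the Hamiltonian.

\smallskip

We have not tried to optimize the logarithmic factors, and their true order remains open. It would also be interesting to know whether, under a computational assumption, the same products govern the number of gates needed for explicitly given local Hamiltonians.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Chen, Kastoryano and Gily\'en \cite{CKG} show that if $\|\sum_AA^\dagger A\|\le1$ and $T\ge1$, then $e^{T\cL}$ can be implemented within diamond distance $\delta$ at cost $\tilde O(\beta T)$. The hidden factor is polylogarithmic in $T,\beta,\|H\|,n$ and $1/\delta$.

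Evolution for time $t$ contracts the trace distance between any two states by at least a factor of two. Taking $T=O(t\log(2/\epsilon))$ and keeping all ancillas, we obtain a unitary circuit of cost $\tilde O(\beta t)$ that prepares a purification of a state $\rho$ within trace distance $\epsilon/4$ of $\rho_\beta$. For constant $\epsilon$ this solves Problem~\ref{pr:state}.

Append a qubit that equals $1$ with probability $(1+\Tr(O\rho))/2$. Amplitude estimation \cite{BHMT} finds this probability within $\epsilon/4$, with success probability at least $2/3$, using the circuit and its inverse $O(1/\epsilon)$ times. This solves Problem~\ref{pr:mean}.\hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

We may assume that $\delta>0$. Take independent copies $X^1,X^2,\dots$ of $X$. By the law of large numbers, we can fix them so that $\frac1J\sum_{j\le J}f(X^j)\to\E f(X)$ and, for all large $J$, every coordinate equals $1$ in at most $2\delta J$ of the first $J$ copies.

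Let $r=\lceil\pi\sqrt{\delta J/2}\,\rceil$, let $T_r$ be the Chebyshev polynomial of degree $r$, and put
\[
g(x)=\tfrac12\Big(1-T_r\big(1-x(1-\cos(\pi/r))\big)\Big).
\]
Then $g(0)=0$ and $g(1)=1$. Since $2\delta J(1-\cos(\pi/r))\le2$, the polynomial $g$ maps $[0,2\delta J]$ into $[0,1]$.

Extend $f$ multilinearly to $[0,1]^N$. For $y\in\{0,1\}^J$, let $\Phi(y)$ be its value at the point with coordinates $g(\sum_jy_jX^j_i)$, $i\in[N]$. Then $|\Phi|\le1$ and $\deg\Phi\le dr$. Moreover $\Phi(0)=f(0)$, and $\Phi$ equals $f(X^j)$ at the $j$th unit vector.

Let $p(x)$ be the expectation of $\Phi$ when the bits of $y$ are independent with mean $x$. This is a polynomial of degree at most $dr$ with $|p|\le1$ on $[0,1]$. By Markov's inequality,
\[
\Big|\sum_{j\le J}\big(f(X^j)-f(0)\big)\Big|=|p'(0)|\le2d^2r^2 .
\]
Divide by $J$ and let $J\to\infty$.\hfill$\Box$

\end{document}
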